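\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Tow}{\operatorname{Tow}}

\begin{document}

\title{Smaller towers in Yao's table problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao asked for the size $G_q(n)$ of the largest universe in which any $n$ keys can be arranged in $n$ cells so that membership is decided by $q$ probes. We show that $G_4(n)\le 2^{n^{O(1)}}$. The previous bound was doubly exponential. More generally, we lower the best known upper bound from a tower of height $q-1$ to a tower of height $q-\log_2q+O(1)$. This narrows the gap left by Fiat and Naor, but does not close it.
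\end{abstract}

\maketitle

\section{Introduction}

This paper is about searching in a table which holds nothing but its keys. We begin with the model, which is due to Yao \cite{Yao}.

\begin{defn}
A \emph{$q$-probe scheme} for $n$-subsets of $[m]$ assigns to each $S\subseteq[m]$ of size $n$ a bijection $T_S:[n]\to S$, its \emph{table}, and provides a deterministic query algorithm. Given $x\in[m]$, the algorithm adaptively reads $q$ cells of $T_S$, and accepts if and only if $x\in S$. Let $G_q(n)$ be the largest $m$ for which such a scheme exists.
\end{defn}

\subsection{Few probes}

Put $\Tow_1(x)=x$ and $\Tow_{h+1}(x)=2^{\Tow_h(x)}$. Using Ramsey's theorem, Yao proved that binary search is optimal when $m$ is large enough, and he asked:

\begin{problem}\label{prob:Yao}\cite{Yao}
How large is $G_q(n)$?
\end{problem}

He showed that $G_1(n)=2n-2$ for $n>2$. His general upper bound is a tower of height $n$. For fixed $q$ much more is known.

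\begin{fact}\cite{FN}
For every large enough $q$ there is $c>0$ such that $G_q(n)\ge 2^{n^c}$ for all large $n$.
\end{fact}

For the search version of the problem, Fiat and Naor also gave an upper bound which is a tower of height $q+2\lceil\log_2q\rceil$, and they posed the gap between the two bounds as an open problem. The best upper bounds so far are due to He.

\begin{fact}\label{fact:He}\cite[Theorems 1.1 and 1.2]{He}
$G_2(n)=O(n^2\log^2n)$, and $G_q(n)\le\Tow_{q-1}(n^{1+o(1)})$ for every fixed $q\ge3$.
\end{fact}

So the first case in which a doubly exponential universe had not been excluded is that of four probes. (An attempt to improve the four-probe bound is reported in \cite{He}.) We shall prove:

\begin{thm}\label{thm:main}
For every $h\ge1$ there is a constant $C$ such that, for all large $n$,
\[
q\le h+\lfloor\log_2(h+2)\rfloor\quad\Longrightarrow\quad G_q(n)\le\Tow_h(n^{C}).
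\]
\end{thm}

Taking $h=q-k$ gives:

\begin{cor}
$G_4(n)\le2^{n^{O(1)}}$. For fixed $k\ge2$ and $q\ge2^k+k-2$, we have $G_q(n)\le\Tow_{q-k}(n^{O(1)})$.
\end{cor}

This improves Fact \ref{fact:He} by at least one exponential for every $q\ge4$, and the number of exponentials saved tends to infinity with $q$. The same bounds hold for search, since a search scheme decides membership. We fall short of a full solution of Problem \ref{prob:Yao}: we do not know whether the height can be bounded independently of $q$.

\subsubsection*{Notes}

Claim \ref{cla:read} is the argument behind \cite[Theorem 1.3]{He}. We repeat it because we need a different form of its conclusion. Proposition \ref{prop:plan} combines the end-homogeneous sequences of Erd\H{o}s and Rado \cite{ER} with the counting used by Erd\H{o}s \cite{Erd} to find complete partite hypergraphs. Trees of points with weak indiscernibility properties of this kind appear in Shelah's two-cardinal theorem \cite{Sh}.

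\subsubsection*{The idea of the construction}

We thin out the universe $h$ times. At each of these levels, some keys in a tuple can be replaced by fixed parameters without changing the next cell probed. If the query itself gets replaced, then many queries probe the same cell. To prevent this, the algorithm has to spend one of the keys it has read at every level.

We also label the keys by the nodes of a binary tree, and give each node a level at which the keys with that label are treated first. The algorithm is then forced to read a key with this label, and we answer by moving the query to the other successor of the node. Each such move costs the algorithm one more key. There is room for a tree of depth about $\log_2h$, and this is the gain.

\subsection{Notation}

Fix $h\ge1$, and put
\[
g=\lfloor\log_2(h+2)\rfloor-1,\qquad q=h+g+1,\qquad K=3^q.
\]
It is enough to prove Theorem \ref{thm:main} for this $q$. Constants, including those implicit in the word ``bounded'', depend only on $h$, and $n$ is large.

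Fix a $q$-probe scheme for $n$-subsets of $[m]$. For $0\le k<q$, let $\chi(x,a_1,\dots,a_k)\in[n]$ be the cell probed next when the query is $x$ and the keys read so far are $a_1,\dots,a_k$. On impossible histories define $\chi$ arbitrarily. The symbol $<$ and the word ``interval'' refer to the usual order of $[m]$.

\section{Preliminaries}

\begin{claim}\label{cla:read}
If $m>(qnN)^{q+1}$, there is $V\subseteq[m]$ of size $N$ with the following property. For every $S\subseteq V$ of size $n$ and every $x\in S$, the query $x$ reads the cell of $T_S$ which holds $x$.
\end{claim}

\begin{proof}
A \emph{transcript} is a list of $q$ cells together with their contents in some table. For a transcript $\tau$, let $B_\tau$ be the set of queries which produce $\tau$, accept, and are not among the keys of $\tau$. If $\tau$ comes from $T_S$ then $B_\tau\subseteq S$, so $|B_\tau|\le n$.

At most $n^qq^qm^j$ transcripts have exactly $j$ distinct keys. Choose $V$ uniformly at random. The expected number of pairs $(\tau,x)$ with $x\in B_\tau$, such that $V$ contains $x$ and the keys of $\tau$, is at most
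\[
\sum_{j=1}^qn^{q+1}q^qm^j(N/m)^{j+1}\le(qnN)^{q+1}/m<1.
\]
So some $V$ contains no such pair.
\end{proof}

\begin{defn}
The \emph{color} of a tuple of length at most $q$ consists of its value under $\chi$ and its pattern of equalities and inequalities under $<$. For $y,y'\notin D$, write $y\equiv_Dy'$ if replacing $y$ by $y'$ preserves the color of every such tuple from $D\cup\{y\}$.
\end{defn}

This is an equivalence relation with at most $(nq^q)^{q(|D|+1)^q}$ classes.

\begin{defn}
A \emph{plan} is a finite ordered list of names. It consists of $c$ \emph{roots} followed by $b$ consecutive \emph{batches}. All the names $y$ in a batch have a common \emph{parent} $\pi(y)$, which precedes the batch.

Let $X_1,\dots,X_c,E\subseteq[m]$ be pairwise disjoint. A \emph{realization} of the plan over $E$ assigns distinct points to the names, so that:
\begin{itemize}
\item The $i$-th root and its descendants lie in $X_i$.
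\item If $y$ is not a root, then $y\equiv_D\pi(y)$, where $D$ consists of $E$ and all the points listed before $y$ other than $\pi(y)$.
\end{itemize}
We identify the names with the points assigned to them.
\end{defn}

\begin{prop}\label{prop:plan}
Suppose that $b$, $c$ and $|E|$ are bounded. There is a constant $C_0$ such that if every batch has length at most $M$, where $M\ge2$, and every $X_i$ has size $N\ge n^{M^{C_0}}$, then the plan has a realization over $E$.

Moreover, for any one name $e$ we may require the following. The set $X_i$ containing $e$ has $n$ unassigned points $f$ with $f\equiv_De$, where $D$ consists of $E$ and all the assigned points other than $e$.
\end{prop}

\begin{proof}
Let $T$ bound the number of $\equiv_D$-classes for $|D|\le|E|+c+bM$, so that $\log T\le M^{O(1)}\log n$. Define
\[
\delta_0=1,\qquad\gamma_s=\frac{\delta_s}{2(2T)^M},\qquad\delta_{s+1}=\gamma_s^{M+2}.
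\]
Since $b$ is bounded, $\log(1/\delta_b)\le M^{O(1)}\log n$. Choose $C_0$ so that $\delta_bN\ge(n+1)T$. In particular $\gamma_sN\ge1$ for $s<b$.

Consider all assignments of points from the appropriate sets $X_i$ to the roots and the first $s$ batches. We show by induction on $s$ that a proportion of at least $\delta_s$ of them are realizations. For $s=0$ all of them are.

Let $p$ be the parent of batch $s+1$, and let $t\le M$ be its length. For an assignment $z$ to the earlier names other than $p$, let $R_0(z)$ be the set of values of $p$ which complete $z$ to a realization. For a proportion of at least $\delta_s/2$ of the $z$'s, we have $|R_0(z)|\ge\delta_sN/2$.

Fix such a $z$, and write $R_0=R_0(z)$. For $k=1,\dots,t$, take a largest equivalence class in $R_{k-1}$ over $E\cup z\cup\{y_1,\dots,y_{k-1}\}$. Choose any $y_k$ in this class, and let $R_k$ be the rest of the class. Finally choose any $p\in R_t$. The result is a realization, because $p\in R_0$ and $p$ lies in each of the chosen classes.

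As $\gamma_sN\ge1$, induction on $k$ gives
\[
|R_k|\ge|R_{k-1}|/T-1\ge|R_{k-1}|/(2T).
\]
So each of the $t+1$ choices can be made in at least $\gamma_sN$ ways. The proportion of realizations is therefore at least $(\delta_s/2)\gamma_s^{t+1}\ge\delta_{s+1}$.

For the moreover part, some assignment to the names other than $e$ can be completed to a realization in at least $\delta_bN\ge(n+1)T$ ways. Among these values, $n+1$ are equivalent over $E$ and the other assigned points. Let $e$ be one of them.
\end{proof}

\section{The construction}

There are $2^{g+1}-2\le h$ binary sequences $\eta$ with $1\le|\eta|\le g$. Give them distinct \emph{levels} $\ell(\eta)\in\{1,\dots,h\}$, so that shorter sequences get smaller levels. Put $\ell(\langle\rangle)=0$.

Let $N_h=K$ and $N_{j-1}=n^{(2N_j)^{C_0}}$ for $1\le j\le h$, where $C_0$ is a large integer constant. Then $N_{h-1}=n^{O(1)}$ and $N_0\le\Tow_h(n^{O(1)})$. So Theorem \ref{thm:main} follows from:

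\begin{prop}\label{prop:bound}
$m\le(2qn^2N_0)^{q+1}$.
\end{prop}

Suppose not, and let $V$ be a set of size $2nN_0$ given by Claim \ref{cla:read}. We shall find $S\subseteq V$ of size $n$ and a query $x\in S$ which never reads $x$.

\subsection{The stored set}

\begin{const}\label{const}
By induction on $j\le h$ we define a bounded family of pairwise disjoint sets of size $N_j$, the \emph{classes of level $j$}, each \emph{labeled} by a binary sequence. We denote their union by $U_j$. We also define a bounded set $E_j$ of parameters, disjoint from $U_j$.

For $j=0$, choose $U_0\subseteq V$ of size $2N_0$ on which the first probe $\chi(x)$ is constant. The classes are its lower and upper halves, labeled $\langle0\rangle$ and $\langle1\rangle$. Let $E_0=\emptyset$.

Let $j\ge1$. A class of level $j-1$ is \emph{active at level $j$} if its label $\eta$ satisfies $|\eta|\le g$ and $\ell(\eta)=j$. Otherwise it is \emph{inactive}. We use the same words for the members of the class. Consider the plan which lists, in this order:
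\begin{enumerate}
\item One root for each class of level $j-1$.
\item For each inactive class, a batch of length $2N_j$ whose parent is its root.
\item For each active class, a batch of $K$ \emph{sub-roots} whose parent is its root.
\item For each sub-root, a batch of length $2N_j$ whose parent is this sub-root.
\end{enumerate}
Realize it over $E_{j-1}$ by Proposition \ref{prop:plan}, and let $\prec_j$ be the order of the list. Let $E_j$ consist of $E_{j-1}$, the roots and the sub-roots.

From each batch in (2) and (4), keep $N_j$ points which lie on the same side of the parent. These sets are the classes of level $j$. If $y\prec_jy'$ are in one batch with parent $p$, then $y<y'$ if and only if $y<p$. Hence on each class $\prec_j$ is either $<$ or its reverse.

Suppose $y$ and $y'$ are in different batches in (4). Replacing first the later and then the earlier of them by its parent, we see that $y<y'$ if and only if $\pi(y)<\pi(y')$. So the $K$ classes inside an active class can be listed as $Y_1<\dots<Y_K$. If the active class has label $\eta$, label them alternately by $\eta^\frown\langle0\rangle$ and $\eta^\frown\langle1\rangle$. The class inside an inactive class keeps its label.

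At level $h$, also apply the moreover part of Proposition \ref{prop:plan} to the parent $e$ of the last batch. Let $F$ consist of $n-|U_h|$ of the points it provides; recall that $|U_h|$ is bounded. We call them \emph{fillers}. Put $S=U_h\cup F$.
\end{const}

Thus $|S|=n$, and $S\subseteq U_j$ for all $j<h$. We list the fillers at the end of $\prec_h$, in any order, and give them the parent $e$. When we say that two keys \emph{share a class}, or speak of the label of a key, the fillers are counted with the last class of level $h$. Otherwise they do not belong to it.

The label of a key can only be extended as $j$ grows. At level $h$ it has length $g+1$, and we call it the \emph{final label} of the key.

\subsection{Reducing tuples}

\begin{defn}
The \emph{reduction at level $j$} of a tuple from $S\cup E_{j-1}$ repeats the following step. Let $v$ be the $\prec_j$-last entry outside $E_{j-1}$.
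\begin{itemize}
\item If there is no such entry, or $v$ is a root, stop.
\item If $\pi(v)$ is an entry, stop, and say that the reduction is \emph{blocked}.
\item Otherwise, replace all occurrences of $v$ by $\pi(v)$.
\end{itemize}
The result is a tuple from $S\cup E_j$. If $D$ is the set of entries in $S$ before the reduction, let $\partial_jD$ be the set of those which remain after it.
\end{defn}

\begin{obs}\label{obs:red}
\leavevmode
\begin{enumerate}
\item The reduction preserves colors, unless $j=h$ and $D$ contains two fillers. In that case no key from $U_h$ is replaced.
\item A key $y\in D$ lies in $\partial_jD$ if and only if one of the following holds:
\begin{itemize}
\item Two distinct keys $z,z'\succeq_jy$ in $D$ share a class of level $j$.
\item The key $y$ is inactive at level $j$, and two distinct keys in $D$ share a class of level $j-1$ which is active at level $j$.
\end{itemize}
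\item If $D\subseteq D'$ then $\partial_jD\subseteq\partial_jD'$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) When $v$ is replaced, every other entry differs from $\pi(v)$, and lies in $E_{j-1}$ or precedes $v$. So we can apply the definition of a realization or, if $v$ is the only filler, the choice of $F$. If there are two fillers, the reduction is blocked at the second to last one.

(2) The reduction treats the active keys, then the sub-roots, and then the inactive keys. It is blocked on reaching a key exactly when a later key sharing its class has been replaced. If it passes all the active keys, it is blocked at a sub-root exactly when two of these keys came from the same active class.

(3) follows from (2).
\end{proof}

For $A\subseteq S$ and $x\in U_h\setminus A$, put
\[
D_0(x,A)=A\cup\{x\},\qquad D_j(x,A)=\partial_jD_{j-1}(x,A)\quad(1\le j\le h).
\]
It is convenient to set $D_{-1}=D_0$. By Observation \ref{obs:red}(3), all these sets increase with $A$.

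\begin{claim}\label{cla:parallel}
Let $\bar a$ be a tuple from $S$ of length less than $q$, and let $A$ be its set of entries. Suppose that $x,x'\in U_h$ lie in the same class $Y$ of level $j$, and that the closed interval between them misses $A$. Then
\[
D_j(x,A)\setminus\{x\}=D_j(x',A)\setminus\{x'\}.
\]
Moreover, $\chi(x,\bar a)=\chi(x',\bar a)$ in each of the following cases:
\begin{enumerate}
\item $x\notin D_j(x,A)$.
\item $j<h$, the class $Y$ is active at level $j+1$, and no key in $D_j(x,A)\setminus\{x\}$ is active at level $j+1$.
\end{enumerate}
\end{claim}

\begin{proof}
Reduce both $(x,\bar a)$ and $(x',\bar a)$ at levels $1,\dots,j$. At each such level $i$, the keys $x$ and $x'$ have the same parent. They also compare in the same way under $\prec_i$ with each member of $A$. This is because their class is contained in one batch, $\prec_i$ is monotone on it, and at level $h$ the fillers come last.

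So the two reductions make the same steps. The two tuples differ only by the exchange of $x$ for $x'$, and they become equal when this entry is replaced. This gives the displayed equality. By Observation \ref{obs:red}(1), colors are preserved up to the moment when the tuples become equal, which gives (1).

For (2), we may assume that $x\in D_j(x,A)$. At level $j+1$ it is the only active key in its tuple. So it is replaced by a sub-root, and then by the root of $Y$. The same happens to $x'$, and the tuples become equal.
\end{proof}

\begin{defn}
Let $x\in U_h\setminus A$ have final label $\langle\varepsilon_0,\dots,\varepsilon_g\rangle$. For $0\le i\le g$, put $\eta_i=\langle\varepsilon_0,\dots,\varepsilon_{i-1}\rangle$. Let $Z_i(x)$ be the set of keys whose final label begins with $\eta_i{}^\frown\langle1-\varepsilon_i\rangle$. Say that $x$ \emph{escapes $A$ at depth $i$} if
\[
D_{\ell(\eta_i)-1}(x,A)\cap Z_i(x)\ne\emptyset.
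\]
\end{defn}

Note that escaping is preserved when $A$ is enlarged by keys other than $x$. The following count is the main point.

\begin{claim}\label{cla:count}
If $x$ escapes $A$ at every depth $0,\dots,g$, and $x\in D_h(x,A)$, then $|A|\ge h+g+1=q$.
\end{claim}

\begin{proof}
Write $D_j$ for $D_j(x,A)$ and $Z_i$ for $Z_i(x)$. Since $x$ is never replaced, the reduction at each level $j$ is blocked, at some entry $v$. The entry $\pi(v)$ came from a key $c_j\in D_{j-1}\setminus D_j$. The entry $v$ either is a key $z_j\in D_{j-1}$ or came from one, and $z_j\ne c_j$. There are two possibilities:
\begin{enumerate}
\item[(a)] $v=z_j$. Then $z_j$ and $c_j$ share a class of level $j$.
\item[(b)] $v$ is a sub-root. Then $z_j$ and $c_j$ share a class of level $j-1$. Also $x$ is inactive at level $j$, because all the active keys have been replaced.
\end{enumerate}
The keys $c_1,\dots,c_h$ are distinct members of $A$. The sets $Z_0,\dots,Z_g$ are pairwise disjoint and do not contain $x$. So it is enough to find in each $Z_i$ a member of $A\setminus\{c_1,\dots,c_h\}$.

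If $Z_i$ meets $D_h$ we are done. Otherwise, let $j\ge1$ be least such that $D_j\cap Z_i=\emptyset$. Since $x$ escapes at depth $i$, we have $j\ge\ell(\eta_i)$ and $D_{j-1}\cap Z_i\ne\emptyset$. All the keys in $D_{j-1}\cap Z_i$ are replaced at level $j$, so none of them is $c_{j'}$ for $j'\ne j$. Hence we are done unless $D_{j-1}\cap Z_i=\{c_j\}$.

Suppose this is so. At every level from $\ell(\eta_i)$ on, the label of $c_j$ begins with $\eta_i{}^\frown\langle1-\varepsilon_i\rangle$. So any key which shares a class of such a level with $c_j$ lies in $Z_i$. In case (a) this gives $z_j\in Z_i$.

In case (b) we have $j\ne\ell(\eta_i)$. Indeed, $\ell(\eta_0)=0$, and for $i\ge1$ the key $x$ is active at level $\ell(\eta_i)$. So $j-1\ge\ell(\eta_i)$, and again $z_j\in Z_i$.

In both cases $z_j\in D_{j-1}\cap Z_i$, which contradicts $z_j\ne c_j$.
\end{proof}

\subsection{A key which is never read}

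A \emph{node} is a class at the level where its label first appears. So it is either a class of level $0$, or one of the $K$ classes into which an active class was split.

Each node $X$ has $K$ \emph{pieces}, which are ordered by $<$. Let $\eta$ be its label.
\begin{itemize}
\item If $|\eta|\le g$, then $X$ contains exactly one class of level $\ell(\eta)-1$. The pieces are the $K$ nodes into which this class is split.
\item If $|\eta|=g+1$, then $X$ contains exactly one class of level $h$. The pieces are the singletons of this class.
\end{itemize}
Every piece meets $U_h$.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Consider the table $T_S$. By induction on $1\le k\le q-1$ we choose a key $a_k$, a node $X$ with label $\eta$, and a run of consecutive pieces of $X$. Let $A_k=\{a_1,\dots,a_k\}$, and let $R_k$ be the set of points of $U_h$ which lie in the pieces of the run. We demand:
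\begin{enumerate}
\item[(i)] The run has at least $3^{q-k}$ pieces, and the least interval containing them misses $A_k$.
\item[(ii)] For every query $x\in R_k$, the first $k$ keys read are $a_1,\dots,a_k$.
\item[(iii)] Every $x\in R_k$ escapes $A_k$ at each depth $i<|\eta|$.
\item[(iv)] $\chi(x,a_1,\dots,a_k)$ is the same for all $x\in R_k$.
\end{enumerate}

First we arrange (i)--(iii). For $k=1$, all queries in $S$ begin by probing the same cell, and we let $a_1$ be its content. Take the class of level $0$ which does not contain $a_1$, with all its pieces. Then $a_1$ witnesses (iii).

For $k>1$, let $a_k$ be the content of the cell given by (iv) at step $k-1$. Suppose the previous run has $L$ pieces. At least $(L-1)/2\ge L/3$ consecutive ones lie entirely on one side of $a_k$, and we keep these. Condition (iii) holds because escaping is preserved.

Next we arrange (iv), possibly moving to a smaller node.

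\smallskip
\emph{Case 1.} $|\eta|\le g$. Put $j=\ell(\eta)-1$. The set $R_k$ lies in a single class of level $j$, which is active at level $j+1$. By Claim \ref{cla:parallel}, the set $D_j(x,A_k)\setminus\{x\}$ is the same for all $x\in R_k$. If none of its members is active at level $j+1$, then Claim \ref{cla:parallel}(2) gives (iv).

Otherwise let $w$ be such a member. As $\ell$ is injective, the label of $w$ at level $j+1$ is $\eta^\frown\langle\varepsilon\rangle$ for some $\varepsilon$. The run has at least two pieces and their labels alternate, so one of them is labeled $\eta^\frown\langle1-\varepsilon\rangle$. Replace $X$ by this piece, and the run by all of its $K$ pieces. Conditions (i)--(iii) still hold, with $w$ as the witness at the new depth. Now repeat the case division. Since the label has become longer, this can happen at most $g$ times.

\smallskip
\emph{Case 2.} $|\eta|=g+1$. The set $R_k$ lies in a single class of level $h$, and each $x\in R_k$ escapes $A_k$ at every depth. Since $|A_k|<q$, Claim \ref{cla:count} shows that $x\notin D_h(x,A_k)$. So Claim \ref{cla:parallel}(1) gives (iv).

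\smallskip
This completes the induction. By (ii) and (iv), all queries in $R_{q-1}$ read the same $q$ keys $a_1,\dots,a_q$. By (i), the set $R_{q-1}$ has at least three elements and misses $A_{q-1}$. Hence some $x\in R_{q-1}\subseteq S$ is different from all of $a_1,\dots,a_q$. This query never reads $x$, contrary to the choice of $V$.
\end{proof}

\subsubsection*{Further remarks}

The last level costs only a polynomial, because its classes have bounded size and nothing is required of tuples containing two fillers. This is why $h$ levels give $\Tow_h$ rather than $\Tow_{h+1}$.

The question of Fiat and Naor now begins at five probes.

\begin{problem}
Is $G_5(n)\le2^{n^{O(1)}}$? Is there a single $h$ such that $G_q(n)\le\Tow_h(n^{O_q(1)})$ for every fixed $q$?
\end{problem}

\end{document}
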